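# Internal Edit Distance Queries in Logarithmic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study data structures that return the edit distance, or the length of a longest common subsequence, of any fragment of a string $X$ and any fragment of a string $Y$. Let $N=|X|\cdot|Y|$. Our main result is a data structure of size $O(N\log N)$ that is built in $O(N\log N)$ time and answers queries in $O(\log N)$ time. With size and construction time $O(N^{1+\varepsilon})$, queries take constant time. The best previous solution, by Charalampopoulos, Gawrychowski, Mozes, and Weimann (ICALP 2021), loses a superpolylogarithmic factor in either the size or the query time.

We also give a data structure of size $\tilde O(N/g)$ with query time $\tilde O(g^2)$, for every $g\le\min(|X|,|Y|)$. For a text of length $n$, it combines truly subquadratic space with truly sublinear query time. Earlier solutions of truly subquadratic size needed at least linear time per query. All the algorithms are deterministic.

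## 1 Introduction

An *internal query* is a question about fragments of strings that were fixed in advance. The fragments are given by their endpoints, so the answer can arrive much faster than they could be read. Questions about exact equality are well understood. Longest Common Extension (LCE) queries [9] and the Internal Pattern Matching (IPM) queries of Kociumaka, Radoszewski, Rytter, and Waleń [7] take constant time after linear-time preprocessing. Algorithms for edit distance and approximate matching are among the main users of these two primitives.

This paper concerns the internal version of edit distance itself. Here linear preprocessing is out of reach: under the Strong Exponential Time Hypothesis, even one distance between strings of length $n$ cannot be computed in $O(n^{2-\varepsilon})$ time [2]. The natural benchmark is the textbook dynamic program, which compares all pairs of *prefixes* in quadratic time. We show that one more logarithmic factor suffices to handle all pairs of *fragments*.

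The input strings $X$ and $Y$ have lengths $m\le n$, and $N=mn$. Internal queries in one text $T$ correspond to $X=Y=T$. We use the word RAM with $\Omega(\log n)$-bit words and a polynomially bounded integer alphabet, and we measure space in words. We write $[i..j]$, $[i..j)$, and $(i..j]$ for integer intervals. The notation $\tilde O$ hides factors polylogarithmic in $N$. The edit distance $\mathrm{ed}(x,y)$ is the least number of insertions, deletions, and substitutions that turn $x$ into $y$.

### 1.1 Internal Edit Distance Queries

> **Edit Distance Queries.** Given a fragment $x$ of $X$ and a fragment $y$ of $Y$, return $\mathrm{ed}(x,y)$ and the length of a longest common subsequence (LCS) of $x$ and $y$.

**Theorem 1.1 (Main result).** *For every $b\in[2..N]$, Edit Distance Queries can be answered in $O(\log_b N)$ time by a data structure of size $O(bN\log_b N)$ that can be built in $O(bN\log_b N)$ time.*

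The second result applies when a table of size $N$ is too large to keep.

**Theorem 1.2.** *For every $g\in[1..m]$, Edit Distance Queries can be answered in $O(g(g+\log N)\log N)$ time by a data structure of size $O(\frac Ng\log N)$ that can be built in $O(N\log N)$ time.*

The table compares these bounds with earlier ones for $m=n$.

| | Size | Construction | Query |
|---|---|---|---|
| Sakai [14] (LCS) | $O(n^2)$ | $O(n^2)$ | $O(\sqrt n)$ |
| Charalampopoulos et al. [4] | $n^{2+o(1)}$ | $n^{2+o(1)}$ | $\log^{2+o(1)}n$ |
| Charalampopoulos et al. [4] | $\tilde O(n^2/g)$ | $\tilde O(n^2)$ | $\tilde O(n+g^2)$ |
| Theorem 1.1, $b=2$ | $O(n^2\log n)$ | $O(n^2\log n)$ | $O(\log n)$ |
| Theorem 1.1, $b\approx n^{\varepsilon}$ | $O(n^{2+\varepsilon})$ | $O(n^{2+\varepsilon})$ | $O(1)$ |
| Theorem 1.2, $g\approx\log n$ | $O(n^2)$ | $O(n^2\log n)$ | $O(\log^3 n)$ |
| Theorem 1.2 | $\tilde O(n^2/g)$ | $O(n^2\log n)$ | $\tilde O(g^2)$ |

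To our knowledge, no earlier data structure had both size $\tilde O(N)$ and query time $\tilde O(1)$, regardless of construction time. The last row improves the query time polynomially whenever $g\le n^{1/2-\varepsilon}$. By [2], the exponent of the construction time is conditionally optimal. We prove no lower bound on the space.

### 1.2 Applications of Edit Distance Queries

Let $Q$ be the query time of either data structure. The following consequences are proved in Section 7.

**Corollary 1.3 (Alignments).** *An optimal sequence of edits turning $x$ into $y$ can be reported in $O((1+\mathrm{ed}(x,y))\,Q)$ time.*

**Corollary 1.4 (Approximate IPM).** *Given $x$ and $y$, one can compute $\min_{j\le j'}\mathrm{ed}(x,y[j..j'))$ for all $j'\in[0..|y|]$ in $O((1+|y|)\,Q)$ total time.*

**Corollary 1.5 (Weights).** *Suppose that edits have letter-dependent integer costs in $[0..W]$, each computable in constant time. Then Theorems 1.1 and 1.2 hold for the minimum alignment cost, with $m$ and $n$ replaced by $Wm$ and $Wn$.*

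Our method relies on small integer costs. For arbitrary costs, the oracle of [4] is not improved.

### 1.3 Related Queries

LCE queries give $\mathrm{ed}(x,y)$ in $O(1+\mathrm{ed}(x,y)^2)$ time [9]. Together with IPM queries, they find the occurrences of $x$ in $y$ with at most $k$ edits in $\tilde O(k^3\lceil|y|/|x|\rceil)$ time [6]. Both bounds are useful only for small distances.

Schmidt [15] and Tiskin [16] studied *semi-local* comparison, in which only two of the four endpoints vary. Sakai [13, 14] allowed all four to vary. The oracle of [4] adapts distance oracles for planar graphs [3]. These are based on Voronoi diagrams and make two recursive calls per level, which causes the superpolylogarithmic loss.

A different line of work concerns *distance patterns*, the vectors of distances from a vertex to the boundary of a region, taken up to an additive constant. Li and Parter [10] bounded the number of patterns of a face of length $k$ in an unweighted planar graph by $O(k^3)$; see also [12]. Fredslund-Hansen, Mozes, and Wulff-Nilsen [5] tabulated patterns over nested regions and obtained constant query time in $O(V^{5/3+\varepsilon})$ space for graphs with $V$ vertices.

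### 1.4 Technical Contributions

**Following a pattern through nested pieces.** Our query algorithm follows the idea of [5]. We halve the alignment grid recursively. A query fixes its target vertex and descends towards its source, keeping only the target's pattern on the boundary of the current piece. Each level costs one table lookup.

**A hierarchy of sweeps.** The descent is useful only if a piece with $w$ boundary edges has $O(w^2)$ patterns and if its tables can be filled in constant time per pattern. We obtain both properties by generating the patterns with one *sweep*, a sequence of adjacent transpositions that each add an inversion. The underlying algebra is Tiskin's seaweed calculus [16], in its transposition-network form [8], and we rederive the parts we need. The new step is to obtain the sweep of a piece from that of its parent in time linear in the area, although writing the patterns down would take cubic time.

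**Skeletons.** For Theorem 1.2, we keep only about a $1/g$ fraction of the patterns. We cut each sweep along levels, as in Matoušek's construction of cuttings [11]. Every pattern is then a pointwise maximum of $O(g)$ shifted patterns that we keep, and this representation survives the passage to a child. Two linear statistics locate the resulting pattern in the child's sweep, so the representation does not grow during the descent.

## 2 Grids and Profiles

### 2.1 Chains in Marked Grids

An $m\times n$ grid has *cells* $[0..m)\times[0..n)$ and *vertices* $[0..m]\times[0..n]$. Rows are numbered from the top. The cell $(i,j)$ has corners
$$\mathsf{nw}=(i,j),\quad \mathsf{ne}=(i,j+1),\quad \mathsf{sw}=(i+1,j),\quad \mathsf{se}=(i+1,j+1).$$
A *chain* is a sequence of cells that increases strictly in both coordinates.

Some cells are *marked*. For vertices $u=(i,j)$ and $v=(i',j')$ with $i\le i'$ and $j\le j'$, let $L(u,v)$ be the largest size of a chain of marked cells in $[i..i')\times[j..j')$. If we mark the cells with $X[i]=Y[j]$, then $L$ gives LCS lengths. The next lemma is a form of Tiskin's blow-up technique [16].

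**Lemma 2.1.** *Give every cell an integer score $s(i,j)\in[0..W]$. Replace each cell by a $W\times W$ square, and mark $(iW+p,jW+p)$ exactly when $0\le p<s(i,j)$. Then the largest total score of a chain in $[i..i')\times[j..j')$ equals $L((iW,jW),(i'W,j'W))$.*

*Proof.* A chain of total score $s$ clearly yields $s$ marked cells forming a chain.

Conversely, cut a chain of marked cells wherever two consecutive cells lie in different rows of squares and also in different columns of squares. Within each part, the offset $p$ strictly increases. Hence the size of a part is at most the score of its last square. The last squares of the parts form a chain. ∎

Assign score 2 to equal letters and score 1 to different letters. Then $\mathrm{ed}(x,y)$ is $|x|+|y|$ minus the largest score of a chain. It therefore suffices to compute $L(u,v)$ in a grid whose marks can be tested in constant time. After padding with unmarked cells, we assume that $m\le n$ are powers of two.

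### 2.2 Staircases and Heights

A *profile* of width $w$ is a function $P:[0..w]\to\mathbb Z$ whose *increments* $P(e)-P(e-1)$ lie in $\{0,1\}$. We call the indices $e\in[1..w]$ *wires*. Adding a constant to a profile gives a profile, and so does taking the pointwise maximum of two profiles.

Let $I_k(a)=\min(a,k)$. For $a\in[1..w)$, the operator $C_a$ replaces the single value $P(a)$ by
$$\max(P(a-1),\,P(a+1)-1).$$
It maps profiles to profiles.

A *staircase* is a sequence of vertices, indexed from 0, in which each vertex is one unit above or one unit to the right of the previous one.

Fix a target $v=(i_v,j_v)$. For vertices with $i\le i_v$ or $j\le j_v$, define the *height*
$$H_v(i,j)=\begin{cases} j+L((i,j),v)&\text{if } i\le i_v\text{ and } j\le j_v,\\ j-(i-i_v)&\text{if } i\ge i_v\text{ and } j\le j_v,\\ j_v&\text{if } i\le i_v\text{ and } j\ge j_v.\end{cases}$$
The three cases agree where they overlap. For a staircase $\Gamma$ within this domain, $H_v[\Gamma]$ denotes the sequence of heights along $\Gamma$. A cell $(i,j)$ *precedes* $v$ if $i<i_v$ or $j<j_v$.

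**Lemma 2.2.** *Let $\Gamma$ be a staircase within the domain of $H_v$.*

*(a) $H_v[\Gamma]$ is a profile.*

*(b) If $v$ is the vertex of $\Gamma$ with index $k$, then $H_v[\Gamma]=I_k+j_v-k$.*

*(c) Suppose that a cell $c$ precedes $v$ and that $\Gamma$ visits its corners $\mathsf{sw},\mathsf{se},\mathsf{ne}$, with $\mathsf{se}$ at index $a$. Obtain $\Gamma'$ by replacing $\mathsf{se}$ with $\mathsf{nw}$. Then $H_v[\Gamma']=H_v[\Gamma]$ if $c$ is marked, and $H_v[\Gamma']=C_a(H_v[\Gamma])$ otherwise.*

*Proof.* Every edge of $\Gamma$ lies within one of the three cases. In the first case, increments lie in $\{0,1\}$, because adding a row or a column increases $L$ by 0 or 1. In the second case all increments are 1, and in the third all are 0. This proves (a) and (b).

For (c), all four corners of $c$ lie within one case. In the second and third cases, both rules leave the profile unchanged, as required. In the first case, the usual recurrence gives $L(\mathsf{nw},v)=L(\mathsf{se},v)+1$ for a marked cell and $L(\mathsf{nw},v)=\max(L(\mathsf{sw},v),L(\mathsf{ne},v))$ for an unmarked one. In terms of heights, these say $H_v(\mathsf{nw})=H_v(\mathsf{se})$ and $H_v(\mathsf{nw})=\max(H_v(\mathsf{sw}),H_v(\mathsf{ne})-1)$. ∎

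## 3 Sweeps

Let $\lambda$ be a permutation of $[1..w]$. We call $\lambda(e)$ the *label* of wire $e$. The *flag* of $\lambda$ is the sequence of profiles $(P_0,\dots,P_w)$, where
$$P_k(a)=|\{e\le a:\lambda(e)\le k\}|.$$
We call $k=P_k(w)$ the *level* of $P_k$. The identity permutation has the flag $I=(I_0,\dots,I_w)$.

For $k\in[1..w)$, the *step* $S_k$ acts on a sequence of profiles by replacing $P_k$ with
$$\max(P_{k-1},\,P_{k+1}-1).$$

**Fact 3.1.** *In a flag, let wires $e$ and $f$ have labels $k$ and $k+1$. If $e>f$, then $S_k$ changes nothing. If $e<f$, then $S_k$ exchanges the two labels. This adds one inversion and lowers $P_k$ by one exactly on $[e..f)$.*

*Proof.* Write $[\cdot]$ for an indicator. We have $P_k(a)=P_{k-1}(a)+[a\ge e]$ and $P_{k+1}(a)=P_{k-1}(a)+[a\ge e]+[a\ge f]$. The new profile is therefore $P_{k-1}(a)+[a\ge\max(e,f)]$. ∎

A step is *effective* if it changes the flag. A *history* is a flag together with a sequence of steps applied to it. Its profiles are those of all the flags it passes through. A *sweep* is a history that starts from $I$ and has only effective steps.

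By Fact 3.1, a sweep of width $w$ has at most $\binom w2$ steps. We store it as a list of steps. We assign integer identifiers to the $w+1$ initial profiles and to the profile created by each step.

**Lemma 3.2.** *Let $\Phi$ be a composition of operators $C_a$. Apply it to sequences of profiles term by term.*

*(a) $\Phi$ commutes with adding a constant and with pointwise maxima. Consequently, it commutes with every $S_k$.*

*(b) $C_k(I)=S_k(I)$.*

*Proof.* Each value of $C_a(P)$ is a maximum of values of $P$ shifted by constants, which gives (a). For (b), direct evaluation shows that both operations change only the value $I_k(k)$, from $k$ to $k-1$. ∎

A *window* is an interval $[p..q]\subseteq[0..w]$. The *restriction* of $P$ to this window is the profile $a\mapsto P(p+a)-P(p)$ of width $q-p$.

**Lemma 3.3 (Restriction).** *Given a window $[p..q]$ and a history with $\sigma$ steps that starts from $I$, one can compute in $O(w+\sigma)$ time a sweep containing the restrictions of all profiles of the history. At any moment of this computation and for any $k$, the value $P_k(p)$ and the identifier of the restriction of $P_k$ are available in constant time.*

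*Proof.* Let $\lambda'$ be the permutation describing the relative order of the labels on the wires $(p..q]$. The restriction of $P_k$ is the profile of $\lambda'$ at level $k'=P_k(q)-P_k(p)$. Initially, $\lambda'$ is the identity.

A step $S_k$ changes $\lambda'$ only if it exchanges the labels of two wires in $(p..q]$. In that case it acts on $\lambda'$ as the effective step $S_{k'}$, which we append to the output.

We maintain $\lambda^{-1}$, the values $P_k(p)$ and $P_k(q)$ for all $k$, and the identifier of the current output profile at each level. By Fact 3.1, a step changes $O(1)$ of these entries. ∎

We call the output the *restriction* of the history. Its length is at most $\binom{q-p}2$, however long the history was.

## 4 Sweeps Hierarchy

### 4.1 Definition of the Hierarchy

A *piece* is a rectangle of cells, and $|R|$ denotes the area of a piece $R$. The root piece is the whole grid. A piece with more columns than rows is split into its left and right halves. Any other piece, except a single cell, is split into its top and bottom halves. We denote the left or top half by $R_1$ and the other half by $R_2$. The resulting tree has depth $\log N$, and the pieces at each depth partition the grid.

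Two staircases lead from the bottom-left corner of $R$ to its top-right corner. The *entry* of $R$ follows its left and top sides. The *exit* of $R$ follows its bottom and right sides.

Consider a non-leaf piece $R$. Obtain $\Gamma_0$ from the exit of $R$ by replacing the exit of $R_2$ with the entry of $R_2$. The exit of $R_2$ is a window of the exit of $R$, and the exit of $R_1$ is a window of $\Gamma_0$.

List the cells of $R_2$ as $c_1,\dots,c_r$, in any order in which each cell comes after those above it and those to its left. Obtain $\Gamma_t$ from $\Gamma_{t-1}$ by replacing the corner $\mathsf{nw}$ of $c_t$ with its corner $\mathsf{se}$, and let $k_t$ be the index of this vertex. Then $\Gamma_r$ is the exit of $R$. The cells $c_1,\dots,c_t$ lie on the upper-left side of $\Gamma_t$, so they precede every vertex of $\Gamma_t$.

Let $\Phi_0$ be the identity. Put $\Phi_t=\Phi_{t-1}$ if $c_t$ is marked and $\Phi_t=\Phi_{t-1}\circ C_{k_t}$ otherwise. Write $\Phi_R=\Phi_r$. If $H_v$ is defined on $\Gamma_t$ and the cells $c_1,\dots,c_t$ precede $v$, then Lemma 2.2(c) gives
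$$H_v[\Gamma_0]=\Phi_t(H_v[\Gamma_t]).\tag{1}$$

**Construction 4.1.** Every piece $R$ receives a sweep $\Psi_R$ whose width is the length of its exit. The sweep of the root has no steps. For a non-leaf piece $R$, define two histories.

- The *local history* starts from $I$ and applies $S_{k_t}$ for each unmarked cell $c_t$, in order.
- The *image history* starts from the last flag of the local history and applies the steps of $\Psi_R$.

The sweep $\Psi_{R_1}$ is the restriction of the concatenation of these two histories to the exit of $R_1$. The sweep $\Psi_{R_2}$ is the restriction of $\Psi_R$ to the exit of $R_2$.

### 4.2 Properties of the Hierarchy

**Lemma 4.2.** *After the cells $c_1,\dots,c_t$ have been processed, the flag of the local history is $\Phi_t(I)$. After any number of steps, the flag of the image history is $\Phi_R$ applied to the corresponding flag of $\Psi_R$.*

*Proof.* For an unmarked cell $c_t$, Lemma 3.2 gives
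$$\Phi_t(I)=\Phi_{t-1}(C_{k_t}(I))=\Phi_{t-1}(S_{k_t}(I))=S_{k_t}(\Phi_{t-1}(I)).$$
The first claim follows by induction. In particular, the image history starts from $\Phi_R(I)$. The second claim holds because $\Phi_R$ commutes with all steps. ∎

**Lemma 4.3.** *The sweep $\Psi_R$ has $O(|R|)$ steps and $O(|R|)$ profiles.*

*Proof.* Let $w$ be the width of $\Psi_R$, so that $w\le 2|R|$. If the sides of $R$ are within a factor of two of each other, then $\binom w2=O(|R|)$.

Otherwise, $R$ has all $m$ rows and $\ell>m$ columns. We claim that in every piece with $m$ rows and $\ell$ columns, the first $\ell$ wires keep the labels $1,\dots,\ell$ throughout the sweep. This holds at the root.

Suppose that it holds for a piece $R$ that is split into left and right halves. The half $R_2$ inherits the property by restriction. Every step $S_k$ of $\Psi_R$ has $k>\ell$, and every step of the local history has $k>\ell/2$. Hence the first $\ell/2$ wires of $\Gamma_0$ keep their labels, and $R_1$ inherits the property too.

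Thus only $m$ wires ever exchange labels, and there are at most $\binom m2\le|R|$ steps. ∎

We say that $R$ *represents* a vertex $v$ if all cells of $R$ precede $v$ and the heights $H_v$ on the exit of $R$ equal $P+h$, for a profile $P$ of $\Psi_R$ and an integer $h$. The identifier of $P$, together with $h$, is a *state* of $v$ in $R$.

**Proposition 4.4.** *Let $R$ be a non-leaf piece.*

*(a) If $v$ is the corner $\mathsf{se}$ of a cell of $R_2$, then $R_1$ represents $v$.*

*(b) If $R$ represents $v$, then both of its children do.*

*Given $\Psi_R$, one can build in $O(|R|)$ time the sweeps of both children and tables for the following constant-time operations: obtaining a state in $R_1$ from the cell in (a), and obtaining a state in either child from a state in $R$ in (b).*

*Proof.* (a) Let the cell be $c_t$. Every cell of $R_1$ lies in an earlier row or an earlier column than $c_t$, so it precedes $v$. The vertex $v$ has index $k_t$ on $\Gamma_t$. By Lemma 2.2(b) and (1),
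$$H_v[\Gamma_0]=\Phi_t(I_{k_t})+j_v-k_t.$$
By Lemma 4.2, $\Phi_t(I_{k_t})$ is the profile at level $k_t$ of the local history just after $c_t$ is processed. Its restriction belongs to $\Psi_{R_1}$.

(b) Let $(P,h)$ be a state in $R$. The restriction of $P$ to the exit of $R_2$ belongs to $\Psi_{R_2}$. By (1), $H_v[\Gamma_0]=\Phi_R(P)+h$. By Lemma 4.2, $\Phi_R(P)$ is the profile of the image history with the same level and time as $P$. Its restriction belongs to $\Psi_{R_1}$.

To fill the tables, run the algorithm of Lemma 3.3 for each child. At the moments just specified, record the identifier of the restricted profile and the value at the left end of the window. The latter is the amount to add to the constant of the state. Lemma 4.3 bounds the time and the table sizes by $O(|R|)$. ∎

## 5 Edit Distance Queries in Logarithmic Time

*Proof of Theorem 1.1.* We apply Proposition 4.4 from the root downwards. This takes $O(N)$ time and space per depth, so $O(N\log N)$ in total. For each leaf, we also store its $O(1)$ profiles explicitly.

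Consider a query $L(u,v)$ whose rectangle is nonempty. Let $c$ be the cell with corner $\mathsf{nw}=u$, and let $c'$ be the cell with corner $\mathsf{se}=v$. If $c=c'$, the answer is 1 if this cell is marked and 0 otherwise. If $c\ne c'$, we proceed as follows.

- **(A)** Find the smallest piece $R$ containing both cells. Neither coordinate of $c$ exceeds the corresponding coordinate of $c'$, so $c\in R_1$ and $c'\in R_2$.
- **(B)** Look up a state of $v$ in $R_1$, using Proposition 4.4(a).
- **(C)** Descend from $R_1$ to the leaf $c$, updating the state by Proposition 4.4(b).
- **(D)** The final state gives the heights of the corners $\mathsf{sw},\mathsf{se},\mathsf{ne}$ of $c$. Compute $H_v(u)$ by Lemma 2.2(c), and subtract the column index of $u$.

For step (A), we store the root-to-leaf path of every cell as a bit string. A table of size $O(N)$ gives the first position at which two paths differ. Hence (A), (B), and (D) take constant time, and (C) takes $O(\log N)$ time.

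To shorten the descent, let $\beta=\lfloor\log b\rfloor$. For a depth $d<\log N$, let $d'$ be the least multiple of $\beta$ exceeding $d$, capped at $\log N$. For each piece at depth $d$, each of its profiles, and each of its $2^{d'-d}$ descendants at depth $d'$, we store the composed transition. It consists of an identifier and an additive constant.

Working from the leaves upwards, we obtain each entry in constant time from the entries of a child. The total number of entries is
$$\sum_d O(N\,2^{d'-d})=O(bN\log_b N),$$
which also bounds $N\log N$. Step (C) now uses $O(\log_b N)$ lookups. ∎

## 6 Edit Distance Queries in Subquadratic Space

We round $g$ down to a power of two and stop the hierarchy at pieces of size $g\times g$, called *blocks*. In Construction 4.1, we list the cells of $R_2$ block by block. We use row-major order both among the blocks and within each block. The sweeps are computed during preprocessing and then discarded.

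### 6.1 Clusters

Consider a history in which some levels are designated as *walls*. A *cluster* is given by two walls $\alpha<\beta\le\alpha+2g$ and a time interval $[t_0..t_1]$ during which at most $g$ steps are $S_\alpha$ or $S_\beta$. We use the following terms.

- The *members* are the profiles with levels in $[\alpha..\beta]$ at times in $[t_0..t_1]$.
- The *base* $B$ is the profile $P_\alpha$ at time $t_0$.
- The *skeleton* consists of $P_\alpha,\dots,P_\beta$ at time $t_0$, together with the profile resulting from each step $S_\alpha$ or $S_\beta$ in the interval. It has $O(g)$ elements.
- A wire is *free* if its label lies in $(\alpha..\beta]$ at some time in the interval.

A function on $[0..w]$ is *sparse* if it changes value at only $O(g)$ wires. We store such a function by its value at 0 and the list of its changes.

**Lemma 6.1.** *Every cluster has the following properties.*

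*(a) It has $O(g)$ free wires, and all members have the same increment at every other wire.*

*(b) It has a description of $O(g)$ words, called its* chart*. From the chart, the free wires and the sparse functions $Q-B$ for all skeleton profiles $Q$ can be computed in $O(g^2)$ time.*

*(c) If $H$ is a member plus a constant, then*
$$H=\max_Q\,(Q+c_Q),\qquad\text{where } c_Q=\min_a\,(H(a)-Q(a))$$
*and $Q$ ranges over the skeleton.*

*Proof.* (a) At time $t_0$, at most $2g$ wires have labels in $(\alpha..\beta]$. Each step $S_\alpha$ or $S_\beta$ brings in at most one more, and other steps bring in none. Labels change by one at a time. Hence a wire that is not free has label at most $\alpha$ throughout the interval, or greater than $\beta$ throughout. Its increment is then 1 in all members, or 0 in all members.

(b) The chart lists the wires with labels $\alpha+1,\dots,\beta$ at time $t_0$. For each step $S_\alpha$ or $S_\beta$, it records the level and the two wires exchanged, if any. The listed wires are exactly the free ones. Each skeleton profile other than $B$ differs from an earlier one in at most two increments, and the chart specifies them.

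(c) By induction on time, every member is a maximum of shifted skeleton profiles. Indeed, a member outside the skeleton arises from a step $S_k$ with $\alpha<k<\beta$, so it equals $\max(P_{k-1},P_{k+1}-1)$ for two earlier members.

In such an expression for $H$, the shift of $Q$ is at most $c_Q$. On the other hand, $Q+c_Q\le H$ for every $Q$. The claimed equality follows. ∎

A chart does not describe the base, whose width may far exceed $g$. We access bases through a shared structure.

**Lemma 6.2.** *Suppose that $\rho$ steps of a history of width $w$ occur at walls. There is a structure of size $O(w+\rho)$, called the* log*, that returns the increment of any base at any wire in $O(\log N)$ time.*

*Proof.* For each wire, store its initial label. For every exchange at a wall in which it takes part, also store the time and its new label.

The increment of $P_\alpha$ at wire $e$ is 1 exactly when $\lambda(e)\le\alpha$. Steps away from walls do not change this condition for any wall $\alpha$. It therefore suffices to find, by binary search, the last record of $e$ made no later than $t_0$. ∎

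The *weight* of a profile $P$ is $\sum_a P(a)$.

**Lemma 6.3.** *For a sweep of width $w\ge g$ with $\sigma$ steps, one can choose walls with at most $\sigma/g$ steps at them, and $O(w/g+\sigma/g^2)$ clusters whose members include all profiles. Moreover, a structure of size $O(w+\sigma/g)$ finds a cluster containing a profile of the sweep in $O(\log N)$ time, given only the level and the weight of that profile.*

*Proof.* Choose a residue modulo $g$ such that at most $\sigma/g$ steps have levels with that residue. The walls are these levels, together with $0$ and $w$.

For each two consecutive walls, cut the time axis after every $g$-th step that occurs at either of them. Each resulting interval defines a cluster, and consecutive intervals share an endpoint. A wall belongs to at most two such pairs, which gives the bound on the number of clusters.

For every cluster, store the weights of its $O(g)$ profiles at time $t_0$. By Fact 3.1, the weight at a fixed level strictly decreases whenever the profile at that level changes.

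Given the level $k$ and the weight of a profile $P$, choose consecutive walls enclosing $k$. Use binary search to find the last of their clusters whose initial weight at level $k$ is at least that of $P$. If the weights are equal, then $P$ is this initial profile. Otherwise, $P$ is created after this cluster starts and before the next one, if any, starts. In both cases, $P$ is a member. ∎

### 6.2 Constructing the Data Structure

For every piece $R$, including the blocks, we apply Lemma 6.3 to $\Psi_R$. For a non-leaf piece, we also define clusters in its two other histories.

**Image history.** We use the same walls and time intervals as in $\Psi_R$. By Lemma 4.2, the skeleton of each cluster is the image under $\Phi_R$ of the corresponding skeleton in $\Psi_R$.

**Local history.** The walls are the multiples of $g$. In each row of $R_2$, a $1/g$ fraction of the cells have such a level, so at most $|R_2|/g$ steps occur at walls.

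Consider a block $K\subseteq R_2$ and the moment just before its first cell is processed. The current staircase contains the entry of $K$, at indices $[\alpha..\alpha+2g]$ for a multiple $\alpha$ of $g$. The *cluster of $K$* has the walls $\alpha$ and $\alpha+2g$, and its time interval is this single moment.

We store the charts of all these clusters and the logs of all three histories. For a non-leaf piece, each cluster also stores
$$B(p),\qquad B(q),\qquad \sum_{a=p}^{q}B(a).\tag{2}$$
Here $[p..q]$ is the window of the exit of $R_2$ for clusters of $\Psi_R$, and the window of the exit of $R_1$ for the other clusters. Finally, we keep $X$ and $Y$ in order to test marks.

Both sides of $R$ are at least $g$, so its exit has length $w=O(|R|/g)$. By Lemma 4.3, the data for $R$ occupies $O(|R|/g)$ words. The total size is $O(\frac Ng\log N)$.

To build this data, we replay the histories while maintaining the permutation and, for every level, the weight and the quantities (2). By Fact 3.1, each step takes constant time. Each cluster takes $O(g)$ additional time. The construction thus takes $O(|R|)$ time per piece and $O(N\log N)$ time overall.

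### 6.3 Answering Queries

Suppose that $R$ represents $v$, and let $H$ be the heights $H_v$ on its exit. A *compact state* of $v$ in $R$ consists of a cluster of $\Psi_R$ containing $H$ up to a constant, together with the sparse function $H-B$.

**Lemma 6.4.** *Let $R'$ be a child of $R$ that represents $v$. Let $G=H_v[\Gamma_0]$ if $R'=R_1$, and let $G$ be the heights on the exit of $R$ if $R'=R_2$. Suppose that we are given*
$$G=\max_Q\,(Q+c_Q),$$
*where $Q$ ranges over the skeleton of a cluster stored for the window of $R'$. Then a compact state of $v$ in $R'$ can be computed in $O(g^2+g\log N)$ time.*

*Proof.* Let $B$ be the base of the given cluster. Using its chart, compute the sparse function
$$\Delta=G-B=\max_Q\,(Q-B+c_Q).$$
All terms change only at the free wires, so this takes $O(g^2)$ time.

Since $R'$ represents $v$, the restriction $P$ of $G$ to the window $[p..q]$ is a profile of $\Psi_{R'}$. Its level is $G(q)-G(p)$, and its weight is $\sum_{a=p}^q(G(a)-G(p))$. We obtain both numbers from (2) and $\Delta$ in $O(g)$ time. Lemma 6.3 then finds a cluster of $\Psi_{R'}$ containing $P$. Let $B'$ be its base.

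It remains to compute the function $a\mapsto G(p+a)-B'(a)$. Its value at 0 is $G(p)$. By Lemma 6.1(a), it changes only at the free wires of the new cluster. At each of these $O(g)$ wires, the logs give the increments of $B$ and $B'$, and $\Delta$ then gives the increment of $G$. This takes $O(g\log N)$ time. ∎

*Proof of Theorem 1.2.* Define the cells $c$ and $c'$ as in Section 5. If they lie in one block, we run the textbook dynamic program in $O(g^2)$ time. Otherwise, we find the smallest piece $R$ containing both by descending from the root. Then $c\in R_1$ and $c'\in R_2$.

**Entering the hierarchy.** Let $K$ be the block containing $c'$. Let $\Gamma_t$ be the staircase just before $K$ is processed, and let $[\alpha..\beta]$ be the indices of the entry of $K$ on it. Put $F=H_v[\Gamma_t]$. We compute $F$ on $[\alpha..\beta]$ in $O(g^2)$ time, by dynamic programming within $K$ and the definition of $H_v$.

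Every profile satisfies $F=\max_k(I_k+F(k)-k)$: each term is at most $F$, and the $k$-th term equals $F$ at $k$. By the definition of $H_v$, our $F$ has increments 1 up to index $\alpha$ and increments 0 after index $\beta$. Hence the terms with $k<\alpha$ are dominated by the term for $\alpha$, and those with $k>\beta$ by the term for $\beta$.

The cells $c_1,\dots,c_t$ precede the top-left corner of $K$, so they precede $v$. By (1) and Lemma 3.2(a),
$$H_v[\Gamma_0]=\max_{k\in[\alpha..\beta]}\bigl(\Phi_t(I_k)+F(k)-k\bigr).$$
By Lemma 4.2, the profiles $\Phi_t(I_k)$ in this formula form the skeleton of the cluster of $K$. The piece $R_1$ represents $v$ by Proposition 4.4(a). Lemma 6.4 therefore gives a compact state in $R_1$.

**Descending.** Suppose that we have a compact state in a non-leaf piece $R$, with heights $H$ on its exit. From $H-B$ and the chart, we compute the coefficients $c_Q$ of Lemma 6.1(c) in $O(g^2)$ time.

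If $c\in R_2$, we apply Lemma 6.4 to $H=\max_Q(Q+c_Q)$. If $c\in R_1$, then (1) and Lemma 3.2(a) give
$$H_v[\Gamma_0]=\max_Q\,(\Phi_R(Q)+c_Q),$$
and we apply Lemma 6.4 to the corresponding cluster of the image history. In both cases, the child represents $v$ by Proposition 4.4(b).

**Finishing.** In the block containing $c$, the compact state and the log give all $2g+1$ heights on the exit in $O(g\log N)$ time. All cells of this block precede $v$. Lemma 2.2(c) thus yields $H_v(u)$, and hence $L(u,v)$, in $O(g^2)$ time.

There are $O(\log N)$ stages, each taking $O(g^2+g\log N)$ time. The size and construction time were bounded in Section 6.2. ∎

## 7 Applications of Edit Distance Queries

*Proof of Corollary 1.3.* We add a linear-size structure for constant-time LCE queries on $XY$; see [7, 9]. Removing a common prefix does not change the edit distance, so we remove the longest one with an LCE query.

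If the remaining fragments are not both empty, then deleting, inserting, or substituting a first letter reduces the distance by one. At most three distance queries identify such an edit. We report it and repeat. ∎

*Proof of Corollary 1.4.* Assume that $x$ is nonempty, and take the usual alignment graph of $x$ and $y$. Add a leftward copy of every horizontal edge, with cost $\Lambda=|x|+|y|+1$. Let $M[j,j']$ be the distance from vertex $j$ of the top row to vertex $j'$ of the bottom row. Then
$$M[j,j']=\begin{cases}\mathrm{ed}(x,y[j..j'))&\text{if } j\le j',\\ |x|+\Lambda(j-j')&\text{if } j>j'.\end{cases}$$
Thus each entry can be computed in $O(Q)$ time, and the minimum of column $j'$ is attained at some $j\le j'$.

The graph is planar. For $j_1<j_2$ and $j_1'<j_2'$, shortest paths from $j_1$ to $j_2'$ and from $j_2$ to $j_1'$ must share a vertex. Exchanging their tails gives
$$M[j_1,j_1']+M[j_2,j_2']\le M[j_1,j_2']+M[j_2,j_1'].$$
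The SMAWK algorithm [1] finds all column minima of a square matrix with this property in linear time, using a linear number of entry evaluations. ∎

*Proof of Corollary 1.5.* Give the cell $(i,j)$ the score
$$\max\bigl(0,\ \mathrm{del}(X[i])+\mathrm{ins}(Y[j])-\mathrm{sub}(X[i],Y[j])\bigr)\in[0..2W].$$
The minimum alignment cost equals the cost of deleting all of $x$ and inserting all of $y$, minus the largest score of a chain. The first quantity comes from prefix sums. Lemma 2.1 reduces the second to a query in a marked grid of size $2Wm\times 2Wn$. ∎
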